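\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauss curvature at least one]
{Complete convex hypersurfaces of Gauss curvature at least one in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $(n-2)/2$ is the critical dimension for the asymptotic Plateau problem for convex hypersurfaces of Gauss curvature $K=1$ in $\HH^{n+1}$, $n\ge3$. If $K\geq1$, the asymptotic boundary has finite $(n-2)/2$-dimensional Hausdorff measure. Conversely, every nonempty compact set of smaller Minkowski dimension bounds a hypersurface with $K=1$. For limit sets of convex cocompact groups we give a necessary and sufficient condition.
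\end{abstract}

\maketitle

\section{Introduction}\label{Int}

This paper concerns the asymptotic Plateau problem
\be\label{Int1}
K[\Sigma]:=\ka_1\cdots\ka_n=\sigma,\qquad \partial_\infty\Sigma=\Lambda,
\ee
in the range $\sigma\geq1$. Here $\Lambda$ is a compact subset of $\Sp^n=\partial_\infty\HH^{n+1}$, and $\Sigma$ is a \emph{convex hypersurface}, that is, the smooth boundary of a convex body. A \emph{convex body} is a closed convex proper subset with nonempty interior; it need not be compact. The principal curvatures $\ka_i$ are positive for spheres.

We use the ball model, and throughout the paper
\[
n\geq3,\qquad \alpha=\frac{n-2}{2},\qquad
P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2}\quad(|x|<1,\ \xi\in\Sp^n).
\]

For $0<\sigma<1$ and a smooth hypersurface $\Lambda$, problem \eqref{Int1} goes back to Labourie \cite{L91} and Rosenberg and Spruck \cite{RS94}. General curvature functions were treated in \cite{GSZ09,GS10,GSX14}, and by a flow in \cite{X11}. See \cite{MY26,W26} for recent results without convexity, again for $\sigma<1$. For $\sigma\geq1$ the boundary has to be thin. The closest result of this kind is due to Epstein \cite{E87} and Alexander and Currier \cite{AC90} for sectional curvature, and to Bonini, Ma and Qing \cite{BMQ17} for Ricci curvature.

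\begin{theorem}\label{Intt0}
A complete properly embedded hypersurface of hyperbolic space with nonnegative Ricci curvature has at most two points at infinity.
\end{theorem}

For surfaces the hypothesis is exactly $K\geq1$. In higher dimensions $K\ge1$ allows much larger boundaries. The tube of radius $t$ about a totally geodesic $\HH^k$ has
\be\label{Int2}
K=(\coth t)^{n-2k},\qquad \Lambda=\Sp^{k-1},
\ee
so that $K\geq1$ precisely when $\dim\Lambda\leq\alpha$. We prove that the same threshold governs arbitrary compact sets.

For $s>0$, we say that $\Lambda$ has property $(P_s)$ if it carries a finite Borel measure $\mu$ such that
\be\label{Int3}
\int_\Lambda P(\rho\zeta,\eta)^s\,d\mu(\eta)\geq1
\qquad\text{for all }\zeta\in\Lambda,\ 0\leq\rho<1.
\ee
This is a condition on the size of $\Lambda$. It holds if the upper Minkowski dimension of $\Lambda$ is less than $s$, and it implies $\mathcal H^s(\Lambda)<\infty$ (Lemma \ref{Forl3}). Our main result is the following.

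\begin{theorem}\label{Intt1}
Let $\Lambda\subset\Sp^n$ be compact and nonempty.

{\rm(i)} If $\Lambda$ is the asymptotic boundary of a convex hypersurface $\Sigma$ with $K\geq1$, then $\Lambda$ has property $(P_\alpha)$. If the origin is placed on $\Sigma$, then
\[
\mathcal H^{(n-2)/2}(\Lambda)\leq C(n).
\]

{\rm(ii)} If $\Lambda$ has property $(P_s)$ for some $s<\alpha$, then it is the asymptotic boundary of a smooth complete strictly convex hypersurface with $K\equiv1$. This applies in particular if $\Lambda$ has upper Minkowski dimension less than $(n-2)/2$.
\end{theorem}

No bound on the principal curvatures is assumed. For limit sets we also decide the critical case.

\begin{theorem}\label{Intt2}
Let $\Gamma$ be a nontrivial torsion-free convex cocompact group of isometries of $\HH^{n+1}$, whose limit set $\Lambda$ has Hausdorff dimension $\delta$.

{\rm(i)} $\Lambda$ bounds a convex hypersurface with $K\equiv1$ if and only if $\delta<\alpha$ or $\Lambda$ is a round sphere of dimension $\alpha$. The same holds with $K\geq1$ in place of $K\equiv1$.

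{\rm(ii)} $\Lambda$ bounds a $\Gamma$-invariant convex hypersurface with $K$ equal to some constant $\sigma>1$ if and only if $\delta<\alpha$. In that case every $\sigma>1$ close to $1$ occurs.
\end{theorem}

\begin{remark}
The dimension bound fails if $K\geq1$ is weakened to $K\geq\sigma$ with $\sigma<1$, or to a lower bound for the mean curvature. Tubes about $\HH^{n-1}$ show this in both cases. By the Maclaurin inequalities, Theorem \ref{Intt1}(i) holds under each of the conditions $H_n/H_l\geq1$, $0\leq l<n$, where $H_l$ is the normalized $l$-th mean curvature.

Two questions are not settled here for general compact sets: existence when $(P_s)$ is known only for $s=\alpha$, and existence for a given constant $\sigma>1$.
\end{remark}

The number $\alpha$ is the bound of Schoen and Yau \cite{SY88} for the singular set of a complete conformal metric of nonnegative scalar curvature. A convex body $Q$ determines the conformal metric $e^{2\omega_Q}g_{\Sp^n}$, where
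\[
\omega_Q(\xi)=\sup_{x\in Q}\log P(x,\xi).
\]
Its scalar curvature has the sign of $\sum(\ka_i-1)/(\ka_i+1)$, see \cite{EGM09}. The difficulty is that $K\geq1$ does not control this sign, and is not inherited by the closed $t$-neighborhoods $Q_t$. An example is $\ka=(R^2,R^{-1},R^{-1})$ with $R$ large. For the same reason, $f=K^{1/n}$ violates the condition $\sum f_i>\sum\ka_i^2f_i$ under which Xiao \cite[Section 10]{X11} compares hypersurfaces by moving them at constant speed. We find a speed, depending on the principal curvatures, that can replace the constant one. It gives the following two theorems, in which $K\geq1$ is meant in the viscosity sense.

\begin{theorem}\label{Intt3}
There is a constant $\tau_n$ such that, for every convex body $Q\subset\HH^{n+1}$ with $K\geq1$ and every $t>0$, there is a convex body $E$ with $K\geq1$ and
\[
Q_t\subset E\subset Q_{t+\tau_n}.
\]
\end{theorem}

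\begin{theorem}\label{Intt4}
For every convex body $Q\subset\HH^{n+1}$ with $K\geq1$ there is a finite measure $\mu$ on $\Sp^n$ such that
\be\label{Int4}
e^{\alpha\omega_Q(\xi)}\leq\int_{\Sp^n}\frac{d\mu(\eta)}{|\xi-\eta|^{n-2}}
\leq e^{\alpha\tau_n}e^{\alpha\omega_Q(\xi)}\qquad\text{for all }\xi\in\Sp^n.
\ee
\end{theorem}

Thus the metric of $Q$ agrees, up to a factor bounded in terms of $n$, with a metric whose scalar curvature is nonnegative in the sense of distributions.

Section \ref{For} collects formulas and the facts about weak solutions that we need. The new speed is constructed in section \ref{Sup}. Sections \ref{C2} and \ref{Hei} give curvature and height estimates for an obstacle problem and prove Theorem \ref{Intt3}. In section \ref{Con} we let $t\to\infty$ to obtain Theorems \ref{Intt4} and \ref{Intt1}(i). Theorem \ref{Intt1}(ii) is proved in section \ref{Exi}, and Theorem \ref{Intt2} in section \ref{Lim}.

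\section{Formulas and weak solutions}\label{For}

\subsection{Formulas on hypersurfaces}
Let $\Sigma$ have positive definite second fundamental form $A=\{h_{ij}\}$. In an orthonormal principal frame at a point, put
\[
\mathcal L=\sum\ka_i^{-1}\na_{ii},\qquad J=\mathcal L+\sum(\ka_i-\ka_i^{-1}).
\]
By the Codazzi and Gauss equations, $h_{ijk}$ is symmetric and
\be\label{For1}
h_{kkii}-h_{iikk}=(\ka_k-\ka_i)(\ka_i\ka_k-1).
\ee

\begin{lemma}\label{Forl1}
Move $\Sigma$ a distance $w$ along its inner normal, where $w$ is smooth. Consider a point where $C_0^{-1}\leq\ka_i\leq C_0$ and $|w|+|\na w|$ is small in terms of $C_0$. If the new hypersurface has positive principal curvatures there, its Gauss curvature satisfies
\[
\log K'\leq\log K+Jw+C\mathcal R,\qquad
\mathcal R=w^2+|\na w|^2+|w||\na w||\na A|,
\]
with $C=C(n,C_0)$. No bound on $\na^2w$ is needed.
\end{lemma}

\begin{proof}
In the hyperboloid model the new position is $X'=\cosh w\,X-\sinh w\,\nu$. Put $N=\cosh w\,I-\sinh w\,A$. The new metric is $N^2+dw\otimes dw\geq N^2$, and the new unit normal is $\lambda(\cosh w\,\nu-\sinh w\,X+N^{-1}\na w)$ with $0<\lambda\leq1$. Differentiating $X'$ twice gives
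\[
\lambda^{-1}h'=A+\na^2w-w(A^2+I)+O(\mathcal R).
\]
Now use $\log\det(A+B)\leq\log\det A+\tr(A^{-1}B)$ and $\log\det N=-w\tr A+O(w^2)$.
\end{proof}

\subsection{Weak solutions}
Let $M$ be $\HH^{n+1}$ or a noncompact convex cocompact quotient manifold. We call a subset of $M$ convex if its preimage in $\HH^{n+1}$ is convex. Local arguments are carried out in $\HH^{n+1}$.

Let $r$ be the distance from a closed convex set $Q$, and $Q_t=\{r\leq t\}$. For $t>0$ the boundary of $Q_t$ is $C^{1,1}$. At each of its points it is touched from inside by a sphere with curvatures $\coth t$, and from outside by an equidistant hypersurface with curvatures $\tanh t$. Along geodesics, $(\sinh r)''\geq\sinh r$ in the sense of distributions.

A \emph{test domain at $p$} is a germ of a smooth closed domain with $p$ on its boundary. We use the following viscosity notions.
\begin{itemize}
\item A convex body $E$ \emph{has $K\geq\sigma$} if, for each $p\in\partial E$, every test domain at $p$ contained in $E$ has $K\geq\sigma$ at $p$.
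\item A closed set $D$ \emph{has $K\leq\sigma$ at $p\in D$} if every test domain at $p$ that has positive principal curvatures and contains $D$ near $p$ has $K\leq\sigma$ at $p$.
\end{itemize}
Both properties pass to local Hausdorff limits of convex bodies, if the limit is a convex body. The first passes to finite intersections, and therefore to all intersections with nonempty interior. The next lemma is Perron's method, cf.\ \cite{I87}.

\begin{lemma}\label{Forl2}
Let $\sigma>0$, let $Z\subset M$ be closed, and let $\mathcal D$ be a family of closed sets that have $K\leq\sigma$ outside $Z$. Suppose that $Z\cup\bigcup\mathcal D$ has interior points and lies in a convex body with $K\geq\sigma$. Then there is a smallest such body $E$, and $E$ has $K\leq\sigma$ outside $Z$.
\end{lemma}

\begin{proof}
Let $E$ be the intersection of all such bodies. Suppose a test domain $B$ violates $K\leq\sigma$ at $p\in\partial E\setminus Z$. After lowering its curvatures slightly, we find a small closed ball $V$ about $p$, disjoint from $Z$, near which $B$ is convex with $K>\sigma$, and such that $(E\cap V)\setminus\{p\}\subset\operatorname{int}B$. Let $B^s$ be the translate of $B$ by $s$ along the inner normal at $p$. For small $\ep$ and $0\le s\le\ep$ we have $E\cap\partial V\subset\operatorname{int}B^s$.

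Replace $E\cap V$ by $E\cap V\cap B^\ep$. The new set is connected and locally convex, so it is a smaller convex body with $K\geq\sigma$. It contains $Z$. It also contains each $D\in\mathcal D$, since $D$ cannot have a first contact with $\partial B^s$ in $V$. This is a contradiction.
\end{proof}

In Klein coordinates, $K=\sigma$ becomes $\det D^2u=\sigma\,b(x,u,Du)$ for a convex graph, with $b$ smooth and positive and $b(0,0,0)=1$. We use the following results of Caffarelli \cite{C90a,C90b,C91} on convex viscosity solutions of $0<c\leq\det D^2u\leq C$.
\begin{itemize}
\item[(C1)] The set where $u$ agrees with a supporting affine function is a point, or has no extreme point inside the domain.
\item[(C2)] A strictly convex solution is $C^{1,\gamma}$, and is $C^{2,\gamma}$ where $\det D^2u$ is H\"older continuous. The interior estimates are uniform along sequences with a strictly convex limit.
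\end{itemize}
By (C1), a convex body with $c\leq K\leq C$ is strictly convex unless its boundary contains a complete geodesic. If it is strictly convex, then by (C2) and Schauder theory its boundary is smooth on every open set where $K=\sigma$.

\subsection{The property $(P_s)$}

\begin{lemma}\label{Forl3}
If \eqref{Int3} holds, then $\mathcal H^s(\Lambda)\leq C(n,s)\mu(\Lambda)$. If $\Lambda$ has upper Minkowski dimension less than $s$, then it has property $(P_s)$.
\end{lemma}

\begin{proof}
For $0<d\leq1$ we have
\be\label{For2}
P((1-d)\zeta,\eta)\asymp \frac{d}{(d+|\zeta-\eta|)^2}.
\ee
Suppose $\mu(B_\rho(\zeta))\leq\ep\rho^s$ for all small $\rho$. Summing over dyadic annuli shows that the integral in \eqref{Int3} is at most $C\ep+o(1)$ as $d\to0$. So the upper $s$-density of $\mu$ is at least $c(n,s)$ everywhere on $\Lambda$, and the Vitali covering lemma gives the first claim. For the second, take a maximal $2^{-k}$-separated subset of $\Lambda$ for each $k\geq0$, and put the mass $C2^{-ks}$ at each of its points.
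\end{proof}

\section{A supersolution for the linearized operator}\label{Sup}

The function
\[
\ell(z)=\coth\frac z2-\frac2z,\qquad \ell(0)=0,
\]
increases from $0$ to $1$ on $[0,\infty)$. Fix $\theta=\ell(4n)\in(0,1)$. Let $g$ be the convex function on $\R$ with $g(0)=0$ and
\[
g'(s)=1\quad(s>0),\qquad g'(s)=-\min\{\ell(-s),\theta\}\quad(s<0).
\]
For $x\in\R^n$ define
\[
W(x)=\min_{b\in\R}\sum_i g(x_i-b).
\]
Taking $b=x_{\max}$ gives
\be\label{Sup1}
0\leq W(x)\leq\theta\sum(x_{\max}-x_i).
\ee
At a minimizing $b$ there are subgradients $Y_i\in\partial g(x_i-b)$ with $\sum Y_i=0$. By averaging we arrange that $Y_i=Y_j$ whenever $x_i=x_j$. Then $|Y_i|\leq1$, the $Y_i$ are ordered like the $x_i$, and
\be\label{Sup2}
W(x')\geq W(x)+\sum Y_i(x_i'-x_i)\qquad\text{for all }x'\in\R^n.
\ee
The same $Y$ serves if one constant is added to all the $x_i$.

\begin{lemma}\label{Supl1}
If $\sum x_i=0$, then
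\be\label{Sup3}
\sum(1-Y_i)e^{x_i}\leq\sum(1+Y_i)e^{-x_i}.
\ee
\end{lemma}

\begin{proof}
\emph{Case 1: $b\leq0$.} The right side minus the left side equals
\[
2\sum\big[Y_i(\cosh x_i-1)+x_i-\sinh x_i\big].
\]
If $x_i>b$, the bracket is $e^{-x_i}-1+x_i\geq0$. If $x_i\leq b$, then $-Y_i\leq\ell(|x_i|)$, and the bracket is nonnegative because
\[
\ell(z)\leq\coth\frac z2-\frac{z}{2\sinh^2(z/2)}=\frac{\sinh z-z}{\cosh z-1}\qquad(z>0).
\]

In the remaining cases put $a=2b>0$ and $z_i=b-x_i$, so that $\sum z_i=na/2$. Then \eqref{Sup3} is equivalent to $\sum F(z_i)\geq n$, where
\[
F(z)=\frac{(1+Y)(e^z-1)+e^a(1-Y)(1-e^{-z})}{e^a-1},\qquad Y\in\partial g(-z).
\]
Note that $F(0)=0$ for every choice of $Y$. We claim that
\be\label{Sup4}
F(z)\geq\frac{2z}{a}\qquad\text{if }z\leq4n\text{ or }z\geq a.
\ee
For $z\leq0$ we have $F=2(e^z-1)/(e^a-1)\geq2z/a$. For $z>0$, let $F_0$ be the expression $F$ with $Y=-\ell(z)$. Then
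\[
F_0=\frac{B_1+e^aB_2}{e^a-1},\qquad
B_1=2\,\frac{e^z-1}{z}-2,\qquad B_2=2-2\,\frac{1-e^{-z}}{z}.
\]
With $S(z)=\sinh(z/2)/(z/2)$ we compute
\[
\begin{aligned}
\frac{e^a-1}{2}\Big(F_0-\frac{2z}a\Big)
&=\frac{(e^z-1)(1-e^{a-z})}{z}-\frac{e^a-1}{a}(z-a)\\
&=e^{a/2}(z-a)\big[S(z)S(z-a)-S(a)\big].
\end{aligned}
\]
The function $\log S$ is even, convex and zero at $0$. So the bracket is $\leq0$ for $0\leq z\leq a$ and $\geq0$ for $z\geq a$, which gives $F_0\geq2z/a$. Now $F=F_0$ on $(0,4n]$. For $z\geq a$ we have $F\geq F_0$, since $Y\geq-\ell(z)$ and the coefficient of $Y$ in the numerator of $F$ is $(e^z-1)(1-e^{a-z})\geq0$. This proves \eqref{Sup4}.

\emph{Case 2: $0<a\leq4n$.} Then \eqref{Sup4} holds for all $z$, and we sum over $i$.

\emph{Case 3: $a>4n$.} Let $j$ be the number of indices with $z_i>2n$. For these, $F(z_i)\geq B_2(2n)\geq2-1/n$, since $(1-Y)(1-e^{-z})$ increases for $z>0$. For all indices, $F(z_i)\geq-2/(e^a-1)$. If $j>n/2$, it follows that
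\[
\sum F(z_i)\geq\frac{n+1}{2}\Big(2-\frac1n\Big)-\frac{n}{e^{4n}-1}\geq n.
\]
Suppose $j\leq n/2$. Put $\gamma=\coth(a/2)-\theta$. Then $\gamma\geq2/a$, because $\ell(a)\geq\theta$. It suffices to prove
\be\label{Sup5}
F(z)\geq\gamma z\quad(z\leq2n),\qquad F(z)\geq2+\gamma(z-a)\quad(z>2n),
\ee
for then $\sum F(z_i)\geq2j+\gamma a(n/2-j)\geq n$.

For $z\leq0$ the first inequality follows from \eqref{Sup4}. For $0<z\leq2n$ write
\[
F=B_2+\frac{B_1+B_2}{e^a-1},\qquad \gamma=1-\theta+\frac2{e^a-1}.
\]
Here $B_1+B_2=4(\cosh z-1)/z\geq2z$. The function $B_2=2\int_0^1(1-e^{-sz})\,ds$ is concave with $B_2(0)=0$ and $B_2(2n)\geq1$. Hence $B_2\geq z/(2n)\geq(1-\theta)z$, and the first inequality follows.

For $z\leq4n$ the second inequality follows from \eqref{Sup4}, since $z<a$. On $[4n,\infty)$ we have $Y=-\theta$, so $G=F-2-\gamma(z-a)$ satisfies
\[
G(a)=G'(a)=0,\qquad (e^a-1)G''=(1-\theta)e^z-(1+\theta)e^{a-z}.
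\]
Thus $G''$ is increasing, and $G''(a)\geq0$ because $\theta\leq\ell(a)\leq\tanh(a/2)$. Therefore $G\geq0$ on the half-line where $G$ is convex. On the remaining interval, if any, $G$ is concave and is nonnegative at both ends. This proves \eqref{Sup5}.
\end{proof}

The next computation uses the symmetry of $h_{ijk}$ in the manner of Pogorelov's second derivative estimate \cite{P78}.

\begin{proposition}\label{Supp1}
Let $\Sigma$ be smooth and locally strictly convex, with $K\equiv\sigma\in(0,1)$. Define
\[
\psi=\exp\Big(-\frac1nW(\log\ka_1,\dots,\log\ka_n)\Big).
\]
Then
\be\label{Sup6}
\big(\sigma^{1/n}/\ka_{\max}\big)^\theta\leq\psi\leq1.
\ee
Near each $p\in\Sigma$ there is a smooth function $\tilde\psi\geq\psi$ such that, at $p$,
\be\label{Sup7}
\tilde\psi=\psi,\qquad
|\na\tilde\psi|\leq\frac{|\na A|}{\ka_{\min}},\qquad
J\tilde\psi\leq-n(1-\theta)(1-\sigma^{2/n})\,\psi.
\ee
\end{proposition}

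\begin{proof}
The bounds \eqref{Sup6} follow from \eqref{Sup1}. Order the $\ka_k$ by size, and let $Y$ be the constant vector associated with $x=\log\ka(p)$. The function $v=\sum Y_k\log\ka_k$ is smooth near $p$, because curvatures that coincide at $p$ have equal coefficients. Put $\tilde\psi=\psi(p)e^{-(v-v(p))/n}$. Then $\tilde\psi\geq\psi$ by \eqref{Sup2}, and the gradient bound is clear.

At $p$ let $c_{ijk}=h_{ijk}/\sqrt{\ka_i\ka_j\ka_k}$. Differentiating $\log K=\log\sigma$ once and twice, and using \eqref{For1}, we get
\[
\sum_kc_{kki}=0,\qquad
\frac{\mathcal Lh_{kk}}{\ka_k}=\sum_{i,j}c_{ijk}^2+n(\ka_k+\ka_k^{-1})-\sum_i(\ka_i+\ka_i^{-1}).
\]
The formula for the second derivative of a function of eigenvalues gives
\[
\mathcal Lv=\sum_kY_k\frac{\mathcal Lh_{kk}}{\ka_k}+\sum_{i,j,k}q_{jk}c_{ijk}^2,\qquad
q_{jk}=\begin{cases}
\dfrac{Y_k\ka_j-Y_j\ka_k}{\ka_k-\ka_j}&\text{if }\ka_j\neq\ka_k,\\[6pt]
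-Y_k&\text{if }\ka_j=\ka_k.
\end{cases}
\]
After symmetrizing in $j,k$, the total coefficient of $c_{ijk}^2$ is $q_{jk}+(Y_j+Y_k)/2$. It vanishes if $\ka_j=\ka_k$. Otherwise it equals
\[
\frac{(Y_k-Y_j)(\ka_k+\ka_j)}{2(\ka_k-\ka_j)}\geq\frac12|Y_k-Y_j|.
\]
We keep the terms with $i=j$ or $i=k$ and use $\sum Y_k=0$, to obtain
\be\label{Sup8}
\mathcal Lv\geq n\sum_kY_k(\ka_k+\ka_k^{-1})+\sum_{i,k}|Y_k-Y_i|\,c_{kki}^2.
\ee
Next, $\sum_k|Y_k-Y_i|\leq\sum_k(1-Y_kY_i)=n$. By the Cauchy--Schwarz inequality,
\be\label{Sup9}
\frac{v_i^2}{\ka_i}=\Big(\sum_k(Y_k-Y_i)c_{kki}\Big)^2\leq n\sum_k|Y_k-Y_i|\,c_{kki}^2.
\ee
Combining \eqref{Sup8} and \eqref{Sup9},
\[
\frac{J\tilde\psi}{\tilde\psi}
=-\frac{\mathcal Lv}{n}+\frac1{n^2}\sum\frac{v_i^2}{\ka_i}+\sum(\ka_k-\ka_k^{-1})
\leq\sum(1-Y_k)\ka_k-\sum\frac{1+Y_k}{\ka_k}.
\]
By Lemma \ref{Supl1}, applied to $\log(\sigma^{-1/n}\ka_k)$, the right side is at most
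$-(1-\sigma^{2/n})\sum(1+Y_k)/\ka_k$. Finally $Y_k\geq-\theta$ and $\sum\ka_k^{-1}\geq n$.
\end{proof}

\section{$C^2$ estimates near the obstacle}\label{C2}

Fix a nonempty compact convex set $Q\subset M$ with distance function $r$. For $t>0$ and $0<\sigma\leq1$, a \emph{$(t,\sigma)$-solution} is a compact convex body $E\supset Q_t$ that has $K\geq\sigma$ everywhere and $K\leq\sigma$ outside $Q_t$.

Such a body has $K\leq\coth^nt$ everywhere. Its boundary contains no complete geodesic, since on $\partial E$ the function $\sinh r$ is bounded and at least $\sinh t$. Hence $E$ is strictly convex, and $\partial E\setminus Q_t$ is smooth with $K=\sigma$.

\begin{lemma}\label{C2l1}
Consider all $(t,\sigma)$-solutions that lie in a fixed compact set, with $(t,\sigma)$ in a compact subset of $(0,\infty)\times(0,1]$. On $\partial E\setminus Q_t$ we have, uniformly,
\be\label{C21}
|A|\leq C,\qquad |\na A|^2\leq\frac{C}{r-t},
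\ee
\be\label{C22}
\ka_{\max}\leq\coth t+o(1)\qquad\text{as }r-t\to0.
\ee
Moreover $\partial E$ is $C^{1,1}$, with uniform bounds.
\end{lemma}

\begin{proof}
Take any sequence of $(t_j,\sigma_j)$-solutions $E_j$ and points $p_j\in\partial E_j\setminus Q_{t_j}$. We pass to subsequences freely. Let $(t_j,\sigma_j)\to(t,\sigma)$, and let $d_j\in(0,\infty]$ be the distance from $p_j$ to the contact set $\partial E_j\cap Q_{t_j}$.

Suppose $d_j\geq c>0$. The limit of the $E_j$ is strictly convex, so by (C2) the convergence is smooth near $\lim p_j$. Thus \eqref{C21} holds along the sequence. If also $r(p_j)-t_j\to0$, the limit touches $Q_t$ from outside, and $\lim\ka_{\max}(p_j)\leq\coth t$.

Suppose $d_j\to0$. Use Klein coordinates centered at a nearest contact point, and write $\partial E_j$ and $\partial Q_{t_j}$ as convex graphs over their common tangent plane. Rescale both functions by $u\mapsto d_j^{-2}u(d_jx)$. They converge to convex functions on $\R^n$ with
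\[
0\leq u\leq\varphi,\qquad \varphi(0)=0,\qquad D^2\varphi\leq(\coth t)I,\qquad
\sigma\leq\det D^2u\leq\coth^nt.
\]
The graph of $u$ contains no line, since otherwise $\det D^2u=0$. By (C1) and (C2), $u$ is strictly convex and $C^1$. The rescaled contact sets converge to a closed set $Z$ on which $u=\varphi$. The points $p_j$ converge to a point $x_0$ at distance $1$ from $Z$. Outside $Z$ the convergence is smooth and $\det D^2u=\sigma$. So $|A|+d_j|\na A|$ is bounded at $p_j$. Since $r(p_j)-t_j\leq Cd_j^2$, this proves \eqref{C21}.

For \eqref{C22} we adapt a standard argument from the classical obstacle problem, cf.\ \cite{C98}. Let $\lambda$ be the upper limit of $\ka_{\max}-\coth t$ as $r-t\to0$, taken over the whole family. It is finite. Suppose $\lambda>0$, and choose a sequence that attains it. Then $d_j\to0$. In the limit, $D^2u\leq(\coth t+\lambda)I$ outside $Z$, and $u_{ee}(x_0)=\coth t+\lambda$ for some unit vector $e$.

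By concavity of $\log\det$, the function $u_{ee}$ is a subsolution of the linearized equation. Hence it is constant on the component of $\R^n\setminus Z$ containing $x_0$. Consider the maximal interval about $x_0$ in the direction $e$ that avoids $Z$. On it, $\varphi-u\geq0$ has second derivative at most $-\lambda$. So the interval is bounded. At both of its ends $\varphi-u$ vanishes, and so does its derivative. This is impossible, and \eqref{C22} follows.

Finally, every point of $\partial E$ has an inner test domain with curvatures at most $C$; at contact points we use the balls of radius $t$. Together with convexity this gives the $C^{1,1}$ bound.
\end{proof}

\section{Height estimates}\label{Hei}

Let $t>0$ and $0<\sigma<1$. A \emph{$(t,\sigma)$-subsolution} is a compact set with $K\leq\sigma$ outside $Q_t$. It need not be convex. At a maximum of $r$, comparison with an equidistant hypersurface shows that every subsolution lies in $Q_R$, where
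\be\label{Hei1}
R=\max\{t,\artanh\sigma^{1/n}\}.
\ee
The body $Q_R$ has $K\geq\sigma$. Lemma \ref{Forl2} therefore gives a $(t,\sigma)$-solution $E(t,\sigma)\subset Q_R$ that contains all $(t,\sigma)$-subsolutions. It is the largest subsolution, so its height
\[
m(t,\sigma)=\max_{E(t,\sigma)}r
\]
is nondecreasing in both variables.

\begin{lemma}\label{Heil1}
The function $m$ is locally Lipschitz on $(0,\infty)\times(0,1)$. For each $\sigma$ and almost every $t$,
\[
\partial_tm\leq\beta:=\sigma^{-1}\coth^\theta t.
\]
\end{lemma}

\begin{proof}
By monotonicity it suffices to find $c,h_0>0$, locally uniform in $(t,\sigma)$, such that
\be\label{Hei2}
m(t-h,\sigma e^{-ch})\geq m(t,\sigma)-\beta h\qquad(0<h<h_0).
\ee
All constants below are locally uniform by Lemma \ref{C2l1}.

Let $E=E(t,\sigma)$, and put $\phi=\beta\psi$ on $\partial E\setminus Q_t$. By \eqref{Sup6}, \eqref{C22} and $\sigma^{\theta/n-1}>1$, there is $\ep>0$ such that $\beta\geq1+3\ep$, and $\phi\geq1+3\ep$ wherever $r-t$ is small. Set
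\[
\Sigma_h=\partial E\cap\{r>t+\ep h\},\qquad w=h\phi-Nh^2\phi^2\quad\text{on }\overline{\Sigma}_h.
\]
We shall choose $N$ large, and then $h_0$ small. On $\partial\Sigma_h$ we have $w\geq(1+2\ep)h$. Extend $w$ continuously to the rest of $\partial E$, with values in $[(1+2\ep)h,\beta h]$. The inner normal exponential map of the $C^{1,1}$ hypersurface $\partial E$ parametrizes a collar of uniform width. Let $D$ be the compact set obtained from $E$ by removing the normal segment of parameters $[0,w(p))$ at each $p\in\partial E$. Then $\max_Dr\geq m(t,\sigma)-\beta h$. We show that $D$ is a $(t-h,\sigma e^{-ch})$-subsolution, which gives \eqref{Hei2}.

Let $p\in\partial E\setminus\Sigma_h$. The body $E$ contains the ball of radius $t$ about the point of $Q$ nearest to $p$. Hence the outer normal satisfies $\langle\nu,\na r\rangle\geq\sinh t/\sinh r=1-O(h)$. At the boundary point of $D$ corresponding to $p$ we get
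\[
r\leq t+\ep h-(1+2\ep)h+o(h)<t-h,
\]
so there is nothing to check there.

Let $p\in\Sigma_h$. Replace $\psi$ near $p$ by the function $\tilde\psi$ of Proposition \ref{Supp1}, and keep the names $\phi$ and $w$. The normal graph of the new $w$ is smooth and touches $\partial D$ from inside. If $D$ has an outer test domain with positive curvatures at this point, then the graph has curvatures at least as large. So it suffices to estimate the curvature $K'$ of the graph by Lemma \ref{Forl1}. At $p$ we have $c\leq\ka_i\leq C$, $|\na A|\leq Ch^{-1/2}$ and $|\na w|\leq Ch^{1/2}$, so that lemma applies. By \eqref{Sup7},
\[
\begin{aligned}
Jw&=h(1-2Nh\phi)J\phi-2Nh^2\sum\frac{\phi_i^2}{\ka_i}+Nh^2\phi^2\sum(\ka_i-\ka_i^{-1})\\
&\leq-c_1h-c_1Nh^2|\na\phi|^2+CNh^2,
\end{aligned}
\]
where $c_1>0$ and $C$ do not depend on $N$. Also
\[
C\mathcal R\leq C\big(h^2+h^2|\na\phi|^2+h^{3/2}|\na\phi|\big)
\leq\frac{c_1}{2}h+C'h^2(1+|\na\phi|^2).
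\]
Take $N=C'/c_1$. For small $h$ we obtain $\log K'\leq\log\sigma-c_1h/4$, as required.
\end{proof}

\begin{theorem}\label{Heit1}
Let $Q\subset M$ be a compact convex body with $C^{1,1}$ boundary and $K\geq1$. Then for all $t>0$ and $0<\sigma<1$,
\be\label{Hei3}
m(t,\sigma)\leq\frac1\sigma\int_0^t\coth^\theta s\,ds.
\ee
In particular, a compact set that has $K\leq\sigma<1$ everywhere is contained in $Q$.
\end{theorem}

\begin{proof}
Almost everywhere, the principal curvatures of $\partial Q$ are bounded and have product at least $1$. So they lie in a compact subinterval of $(0,\infty)$. Those of $\partial Q_s$ are $(\ka_i+\tanh s)/(1+\ka_i\tanh s)$ almost everywhere. Hence $\partial Q_s$ has $K\geq1-C_0s$ almost everywhere, with $C_0$ depending on $Q$. Since $\partial Q_s$ is $C^{1,1}$, this also holds in the viscosity sense.

If $m=m(t,\sigma)>t$, then $E(t,\sigma)$ is smooth at a maximum point of $r$, and touches $\partial Q_m$ from inside there. Thus
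\be\label{Hei4}
m(t,\sigma)=t\qquad\text{or}\qquad m(t,\sigma)\geq(1-\sigma)/C_0.
\ee
Fix $\sigma$ and let $t<(1-\sigma)/C_0$. By \eqref{Hei1}, $m(t,\sigma')=t$ for small $\sigma'$. By \eqref{Hei4} and continuity this persists for all $\sigma'\leq\sigma$. So $m(t,\sigma)=t$ for small $t$, and \eqref{Hei3} follows by integrating Lemma \ref{Heil1}. The integral converges because $\theta<1$. The last assertion follows by letting $t\to0$.
\end{proof}

The constant $C_0$ does not appear in \eqref{Hei3}. We define
\[
\tau_n=\int_0^\infty(\coth^\theta s-1)\,ds<\infty.
\]

\begin{proof}[Proof of Theorem \ref{Intt3}]
If $Q$ is compact with $C^{1,1}$ boundary, take a limit of $E(t,\sigma)$ as $\sigma\to1$ and use \eqref{Hei3}.

In general, exhaust the interior of $Q$ by compact convex sets $D^j$, and choose $t_j>0$ with $D^j_{t_j}\subset Q$. Let $Q^j$ be the smallest convex body with $K\geq1$ that contains $D^j_{t_j}$. It lies in $Q$, and it is compact because balls have $K>1$. By Lemmas \ref{Forl2} and \ref{C2l1} its boundary is $C^{1,1}$. Apply the first case to $Q^j$ and take a local Hausdorff limit.
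\end{proof}

\section{Convergence to a conformal metric}\label{Con}

\begin{proof}[Proof of Theorem \ref{Intt4}]
First let $Q$ be compact. For large $t$, write the boundary of the body in Theorem \ref{Intt3} as a graph $\rho_t(\xi)$ in geodesic polar coordinates about the origin. The distance from $x$ to the point with polar coordinates $(\rho,\xi)$ is $\rho-\log P(x,\xi)+o(1)$ as $\rho\to\infty$. Hence, uniformly on $\Sp^n$,
\[
\omega_Q-o(1)\leq\rho_t-t\leq\omega_Q+\tau_n+o(1).
\]
So the lower semicontinuous function
\[
v(\xi)=\liminf_{t\to\infty,\ \xi'\to\xi}\big(\rho_t(\xi')-t\big)
\]
satisfies $\omega_Q\leq v\leq\omega_Q+\tau_n$.

For smooth $\varphi$, the radial graph of $t+\varphi$ has principal curvatures $1+4e^{-2t}\lambda_i+O(e^{-4t})$. Here the $\lambda_i$ are the eigenvalues of
\[
e^{-2\varphi}\Big(-\na^2\varphi+d\varphi\otimes d\varphi+\tfrac12(1-|\na\varphi|^2)g_{\Sp^n}\Big),
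\]
that is, of the Schouten tensor of $e^{2\varphi}g_{\Sp^n}$. Suppose $\varphi$ touches $v$ strictly from below at $\xi$. Then there are $t_k\to\infty$ and constants $a_k\to0$ such that $t_k+a_k+\varphi$ touches $\rho_{t_k}$ from below at points tending to $\xi$. The inequality $K\geq1$ gives $\sum\lambda_i(\xi)\geq0$. This says that $U=e^{\alpha v}$ satisfies
\[
-\Delta U+\frac{n(n-2)}4U\geq0
\]
in the viscosity sense. Equivalently, $U$ corresponds to a superharmonic function in each stereographic chart. The Green function of this operator is a multiple of $|\xi-\eta|^{2-n}$. By the Riesz representation theorem,
\[
U=G\mu:=\int|\cdot-\eta|^{2-n}\,d\mu(\eta)
\]
for a finite measure $\mu$. This is \eqref{Int4}.

Now let $Q$ be arbitrary. The statement is M\"obius invariant, so we may place the origin on $\partial Q$. If $\xi_0$ is an outer normal there, then $P(x,\xi_0)\leq1$ on $Q$. Let $\mu_j$ be the measures obtained for the compact bodies $Q^j$ of section \ref{Hei}. Evaluating \eqref{Int4} at $\xi_0$ gives
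\be\label{Con1}
\mu_j(\Sp^n)\leq2^{n-2}e^{\alpha\tau_n}.
\ee
Let $\mu$ be a weak limit of a subsequence. Then $G\mu\leq\liminf G\mu_j$, which gives the upper bound. Also $G\mu_j\to G\mu$ in $L^1$. So for each interior point $x$ of $Q$ we have $G\mu\geq P(x,\cdot)^\alpha$ almost everywhere. This holds everywhere, because $G\mu$ is the limit of its averages over small balls. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intt1}(i)]
Let $\Sigma=\partial Q$, and first place the origin on $\Sigma$. For $\zeta\in\Lambda$ and $0<d\leq1$ the point $(1-d)\zeta$ lies in $Q$. By \eqref{Int4} and \eqref{For2}, $G\mu\geq cd^{-\alpha}$ on $B_d(\zeta)$. Averaging over this ball gives
\[
\int_{\Sp^n}\frac{d\mu(\eta)}{(d+|\zeta-\eta|)^{2\alpha}}\geq c(n)\,d^{-\alpha}.
\]
Let $\pi:\Sp^n\to\Lambda$ be a Borel choice of nearest point, so that $|\zeta-\pi(\eta)|\leq2|\zeta-\eta|$. By \eqref{For2}, the measure $C(n)\pi_*\mu$ satisfies \eqref{Int3}. Now \eqref{Con1} and Lemma \ref{Forl3} give $\mathcal H^\alpha(\Lambda)\leq C(n)$. Property $(P_\alpha)$ does not depend on the origin, by \eqref{For2}, since M\"obius maps of $\Sp^n$ are bi-Lipschitz.
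\end{proof}

\section{Existence}\label{Exi}

The outer barrier below is an extrinsic version of Nayatani's conformal metric \cite{N97}.

\begin{proof}[Proof of Theorem \ref{Intt1}(ii)]
Let $\mu$ satisfy \eqref{Int3}, and fix $s'$ with $s<s'<\alpha$.

\emph{Inner barriers.} By Lemma \ref{Forl3}, $\mathcal H^{s'}(\Lambda)=0$. So there are balls $B_{a_j}(\zeta_j)$ with $\zeta_j\in\Lambda$ and $\sum a_j^{s'}<\infty$, such that each point of $\Lambda$ lies in infinitely many of them. The horoballs
\[
D_j=\{x:\ a_jP(x,\zeta_j)\geq1/10\}
\]
have $K=1$. Every geodesic with an endpoint $\zeta\in\Lambda$ meets the interior of some $D_j$. Indeed, choose $j$ with $\zeta\in B_{a_j}(\zeta_j)$ and $a_j$ small. The geodesic has a point $x$ with $1-|x|=a_j$ and $|x-\zeta|\leq2a_j$, and there $a_jP(x,\zeta_j)\geq1/9$.

\emph{Outer barrier.} Define
\[
\Phi(x)=\int_\Lambda P(x,\eta)^s\,d\mu(\eta)+\sum_j\big(a_jP(x,\zeta_j)\big)^{s'}.
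\]
Let $\hat\Lambda$ be the union of the rays from the origin to $\Lambda$. For small $\ep>0$, let $Q$ be the component of $\{\Phi\geq\ep\}$ that contains $\hat\Lambda$. It contains every $D_j$. Its asymptotic boundary is $\Lambda$, since $\Phi$ tends to $0$ at the other points of $\Sp^n$.

Let $e$ be the unit vector at $x$ pointing to $\eta$. In the hyperbolic metric,
\[
\na P^p=pP^pe,\qquad \na^2P^p=pP^p\big((p+1)e\otimes e-I\big).
\]
In particular $|\na\log\Phi|\leq s'$. So the distance from $\partial Q$ to $\hat\Lambda$ tends to infinity as $\ep\to0$. Seen from $x\in\partial Q$, each ray of $\hat\Lambda$ then subtends a uniformly small angle. Thus all the vectors $e$ are close to the direction of the origin, and $\partial Q$ is smooth.

Let $\langle\,\cdot\,\rangle$ denote the average over the terms of $\Phi(x)$, each weighted by its value times its exponent $p\in\{s,s'\}$. Let $e^\top$ be the part of $e$ tangent to $\partial Q$. The number $q=\langle|e^\top|^2\rangle$ is uniformly small. The second fundamental form of $\partial Q$ is
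\[
-\frac{\na^2\Phi}{|\na\Phi|}=\frac{I-B}{|\langle e\rangle|},\qquad
B=\big\langle(p+1)\,e^\top\otimes e^\top\big\rangle\geq0.
\]
Here $\tr B\leq(s'+1)q$, and $|\langle e\rangle|\leq\sqrt{1-q}$ because $\langle e\rangle$ is normal. So $\partial Q$ has positive principal curvatures, and
\[
K\geq\frac{1-(s'+1)q}{(1-q)^{n/2}}\geq1,
\]
since $s'+1<n/2$ and $q$ is small. Being connected and locally convex, $Q$ is a convex body with $K\geq1$.

\emph{The solution.} Apply Lemma \ref{Forl2} with $\sigma=1$, $Z=\emptyset$ and $\mathcal D=\{D_j\}$. We obtain a convex body $E$ with $\bigcup D_j\subset E\subset Q$ and $K=1$ in the viscosity sense. The $\zeta_j$ are dense in $\Lambda$, so $\partial_\infty E=\Lambda$. A complete geodesic in $E$ ends in $\Lambda$, so it meets the interior of $E$. Hence $E$ is strictly convex and $\Sigma=\partial E$ is smooth. It is properly embedded, and therefore complete. Since $\Lambda$ is nowhere dense, $\partial_\infty\Sigma=\Lambda$.
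\end{proof}

\section{Limit sets and rigidity}\label{Lim}

Let $\Gamma$, $\Lambda$ and $\delta$ be as in Theorem \ref{Intt2}. By Theorem \ref{Intt1}(i) we may assume $\delta\leq\alpha$. Put $M=\HH^{n+1}/\Gamma$. Its conformal boundary $N=(\Sp^n\setminus\Lambda)/\Gamma$ is a closed connected manifold. We use four known facts.

\begin{itemize}
\item[(a)] The Minkowski dimension of $\Lambda$ equals $\delta$ \cite{S79}.
\item[(b)] $N$ has a conformal metric $g_0$ whose scalar curvature is positive if $\delta<\alpha$ and zero if $\delta=\alpha$ \cite{N97}. For cyclic $\Gamma$ one takes the cylindrical metric.
\item[(c)] Let $g$ be a conformal metric on $N$ whose Schouten tensor $S_g$ has eigenvalues $\lambda_i$. The level sets of the geodesic defining function of $g$ form a family $\Sigma(g,\ep)$ with principal curvatures $(1+\ep\lambda_i)/(1-\ep\lambda_i)$. For small $\ep>0$ they bound compact convex bodies, which exhaust $M$ as $\ep\to0$. This is uniform for $g=e^{2\varphi}g_0$ with $\varphi$ bounded in $C^{2,\gamma}$. See \cite{EGM09,MP11}.
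\item[(d)] On a closed locally conformally flat manifold of positive scalar curvature, not conformal to the sphere, the positive solutions of the Yamabe equation form a compact set in $C^{2,\gamma}$. Their total Leray--Schauder degree is $-1$ \cite{S91}.
\end{itemize}
By (c),
\be\label{Lim1}
\log K[\Sigma(g,\ep)]=2\sum\artanh(\ep\lambda_i)
=2\ep\tr S_g+\tfrac23\ep^3\tr S_g^3+O(\ep^5).
\ee

\begin{proof}[Proof of Theorem \ref{Intt2}(i)]
Existence follows from (a), Theorem \ref{Intt1}(ii) and \eqref{Int2}. Conversely, suppose that $\delta=\alpha$ and that $\Lambda$ bounds a convex hypersurface $\partial Q$ with $K\geq1$. We show that $\Lambda$ is round.

Since $\Sp^n\setminus\Lambda$ is connected, $\partial_\infty Q=\Lambda$. Take the body given by Theorem \ref{Intt3} for $t=1$, and intersect all its $\Gamma$-translates. The result has $K\geq1$, has asymptotic boundary $\Lambda$, and contains the $1$-neighborhood of the convex hull of $\Lambda$. So it projects to a compact convex body in $M$. Apply Lemmas \ref{Forl2} and \ref{C2l1}, with the $1$-neighborhood of the convex core as obstacle. We obtain a compact convex body $Q'\subset M$ with $C^{1,1}$ boundary and $K\geq1$.

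The tensor $S=S_{g_0}$ is a trace-free Codazzi tensor, and the sectional curvatures of $g_0$ in an eigenframe are $\lambda_i+\lambda_j$. Simons' identity reads
\[
\tfrac12\Delta|S|^2=|\na S|^2+\tfrac12\sum_{i,j}(\lambda_i-\lambda_j)^2(\lambda_i+\lambda_j)
=|\na S|^2+n\tr S^3.
\]
Suppose $\na S\not\equiv0$. Then the mean value $\bar c$ of $\frac13\tr S^3$ is negative. Solve $\Delta\varphi=\frac13\tr S^3-\bar c$, and put $g_\ep=e^{2\ep^2\varphi}g_0$. Then $\tr S_{g_\ep}=-\ep^2\Delta\varphi+O(\ep^4)$, so by \eqref{Lim1}
\[
\log K[\Sigma(g_\ep,\ep)]=2\bar c\,\ep^3+O(\ep^5)<0
\]
for small $\ep$. By Theorem \ref{Heit1}, the bodies bounded by these hypersurfaces all lie in $Q'$. This contradicts (c).

Hence $\na S=0$, and the Ricci identity gives $(\lambda_i-\lambda_j)(\lambda_i+\lambda_j)=0$. Since $\tr S=0$, the universal cover of $(N,g_0)$ is $\R^n$ or, up to scaling, $\HH^{n/2}\times\Sp^{n/2}$. These are conformal to the complements in $\Sp^n$ of a point and of a round $\alpha$-sphere. By Liouville's theorem, the covering map onto $\Sp^n\setminus\Lambda$ is the restriction of a M\"obius map. As $\Lambda$ has at least two points, it is a round $\alpha$-sphere.
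\end{proof}

The existence part of (ii) uses the perturbation idea of Mazzeo and Pacard \cite{MP11}, with (d) in place of their nondegeneracy assumption.

\begin{proof}[Proof of Theorem \ref{Intt2}(ii)]
Suppose an invariant hypersurface with $K>1$ exists and $\delta=\alpha$. By (i), the convex hull of $\Lambda$ is a totally geodesic $\HH^{n/2}$. By strict convexity it lies in the interior of the body. By cocompactness, the largest tube about it inside the body touches the hypersurface. At the contact point $K\leq1$, a contradiction.

Now let $\delta<\alpha$. Write $g=U^{2/\alpha}g_0$, and let $L$ be the conformal Laplacian of $g_0$, which is invertible by (b). By \eqref{Lim1}, the equation $K[\Sigma(g,\ep)]=e^{2\ep}$ takes the form
\[
U=\alpha L^{-1}\big(U^{\frac{n+2}{n-2}}\big)+\ep^2L^{-1}\mathcal N_\ep(U),
\]
where $\mathcal N_\ep(U)$ is a smooth function of $\ep$ and the $2$-jet of $U$. For $\ep=0$ this is the Yamabe equation. The manifold $N$ is not a sphere, since $\pi_1(N)$ surjects onto $\Gamma$. By (d), the equation has degree $-1$ on the set $\{\|U\|_{C^{2,\gamma}}<C,\ U>1/C\}$ for large $C$. On the closure of this set the first term on the right is compact, and for small $\ep$ the second is a uniformly small contraction. The degree is defined and homotopy invariant for such sums \cite{N71}. So there is a solution for every small $\ep>0$, and it is smooth by elliptic regularity. The preimage of $\Sigma(g,\ep)$ in $\HH^{n+1}$ is the required hypersurface.
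\end{proof}

\end{document}
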